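\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\EE}{\mathbb E}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}

\title[Optimal regularity of fractional Gaussian fields]{Optimal regularity of fractional Gaussian fields on the Sierpi\'nski gasket and carpet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the field $X=(-\Delta)^{-s}W$ for every Hurst parameter $H=sd_w-\frac{d_h}{2}>0$. On a fractional space, its increments have variance of order $d(x,y)^{2H}$ if and only if $H<\kappa_*$, the optimal H\"older exponent of the heat semigroup. On the Sierpi\'nski gasket we find the exact modulus of continuity for all $H$. On the Sierpi\'nski carpet the H\"older exponent of $X$ is $\min(H,\kappa_*)$, and we prove that $d_w-d_h<\kappa_*<d_w-d_h+\frac{\ln 2}{\ln 3}$. The first inequality was conjectured by Alonso-Ruiz, Baudoin, Chen, Rogers, Shanmugalingam and Teplyaev. The second disproves the conjectured value of $\kappa_*$.
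\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be a white noise. In $\mathbb R^n$, the Gaussian field
\[
X=(-\Delta)^{-s}W
\]
is a fractional Brownian field with Hurst parameter $H=2s-\frac n2$ when $0<H<1$. Baudoin and Lacaux \cite{BL} constructed this field on the Sierpi\'nski gasket, and more generally on a compact fractional space $K$ with Hausdorff dimension $d_h$ and walk dimension $d_w$. There the Hurst parameter is
\[
H=sd_w-\frac{d_h}{2}.
\]
For $0<H<d_w-d_h$ they proved that the modulus of continuity
\[
\omega(r)=\sup_{d(x,y)\le r}|X(x)-X(y)|
\]
is $O(r^H\sqrt{|\ln r|})$. Our purpose is to find the true range of this estimate and to describe what happens beyond it.

The answer involves the heat semigroup $P_t$. Following \cite{ABCRST}, we say that the weak Bakry--\'Emery condition $\mathrm{wBE}(\kappa)$ holds if
\begin{equation}\label{wBE}
|P_tf(x)-P_tf(y)|\le C\Big(\frac{d(x,y)}{t^{1/d_w}}\Big)^{\kappa}\|f\|_\infty,\qquad 0<t\le1,\ x,y\in K,\ f\in L^\infty .
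\end{equation}
Let $\kappa_*$ be the supremum of such $\kappa$. The symbol $\asymp$ means that the ratio of the two sides stays between two positive constants. Our first result does not assume $d_w\ge d_h$.

\begin{theorem}\label{main}
Let $K$ be a fractional space, as in Section \ref{setting}, and let $H>0$. The field $X$ has a version which is H\"older continuous of every order less than $\min(H,\kappa_*)$. The estimate
\[
\EE\big((X(x)-X(y))^2\big)\asymp d(x,y)^{2H},\qquad x,y\in K,
\]
holds if and only if $H<\kappa_*$. In that case, almost surely, $\omega(r)\asymp r^H\sqrt{|\ln r|}$ for small $r$, with deterministic constants.
\end{theorem}

On the gasket it is known that $\kappa_*=d_w-d_h$ \cite{ABCRST}, and we obtain the modulus in the whole range.

\begin{theorem}\label{gasket}
On the Sierpi\'nski gasket, almost surely, for small $r$,
\[
\omega(r)\asymp
\begin{cases}
r^H\sqrt{|\ln r|}&\text{if } 0<H<d_w-d_h,\\
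r^{d_w-d_h}\,|\ln r|&\text{if } H=d_w-d_h,\\
r^{d_w-d_h}&\text{if } H>d_w-d_h.
\end{cases}
\]
The constants are deterministic in the first two cases and random in the third.
\end{theorem}

On the carpet, the range of \cite{BL} is not optimal.

\begin{theorem}\label{carpet}
On the standard Sierpi\'nski carpet,
\begin{equation}\label{strict}
d_w-d_h<\kappa_*<d_w-d_h+\frac{\ln2}{\ln3}.
\end{equation}
For every $H>0$, the supremum of the orders for which $X$ is H\"older continuous is almost surely equal to $\min(H,\kappa_*)$.
\end{theorem}

The closest earlier work on the gasket is that of Baudoin and Chen \cite{BC}, who treat all $H>0$ under Dirichlet boundary conditions; see also \cite{BL2} for stable fields. The bounds of \cite{BC} are one-sided, and for $H\ge d_w-d_h$ they exceed the moduli of Theorem \ref{gasket} by a factor $\sqrt{|\ln r|}$. That a general condition $\mathrm{wBE}(\kappa)$ yields H\"older estimates for random fields is the method of \cite{BL}, and it is applied to the parabolic Anderson model in \cite{BCCK}. What is new in Theorem \ref{main} is its sharpness.

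For the carpet, the first inequality in \eqref{strict} is conjectured in \cite{ABCRST}. That paper also proposes the value $\kappa_*=d_w-d_h+d_{tH}-1$, where $d_{tH}=1+\frac{\ln2}{\ln3}$ is the topological Hausdorff dimension. This value is recorded as a conjecture in \cite[Section 4]{BL}, and the optimal exponent is still described as unknown in \cite{BCCK}. The second inequality in \eqref{strict} refutes it. We do not compute $\kappa_*$ on the carpet, nor decide whether $\mathrm{wBE}(\kappa_*)$ holds. For $H\ge\kappa_*$ we therefore obtain there the exact exponent, but not the exact modulus.

The second inequality is the main difficulty. A unit current from the left side of the carpet to the right side crosses the middle vertical line through $2^n$ cells of size $3^{-n}$. The conjectured exponent would force the current to be shared almost equally among them. We show that a cell adjacent to the boundary receives exponentially less than its share. Since the same geometry recurs along every hole, some other cell receives exponentially more. The argument is modeled on the maximum principle for the conjugate of a planar harmonic function. (Conjugates for a different notion of harmonic function on carpets appear in \cite{Nta}.) It also uses reflection and path crossing, in the tradition of Barlow and Bass \cite{BB89}, and its conclusion resembles the dimension drop of harmonic measure on Cantor sets \cite{Car}.

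Section 2 identifies the range in which the Riesz kernels are $H$-H\"older with values in $L^2$. Section 3 proves Theorems \ref{main} and \ref{gasket}. Section 4 proves Theorem \ref{carpet}.

\section{Fractional Riesz kernels}

\subsection{Fractional spaces and heat kernel estimates}\label{setting}

Let $(K,d)$ be a compact metric space, not a point, which is bi-Lipschitz equivalent to a geodesic space. Let $\mu$ be a probability measure with $\mu(B(x,r))\asymp r^{d_h}$ for $r\le\operatorname{diam}K$. Let $(\E,\F)$ be a strongly local regular Dirichlet form on $L^2(K,\mu)$ with generator $\Delta$, and write $\E(f)=\E(f,f)$. We assume that it has a continuous heat kernel such that, for $0<t\le 1$,
\begin{equation}\label{HK}
c_1t^{-\frac{d_h}{d_w}}e^{-c_2(d(x,y)^{d_w}/t)^{\frac1{d_w-1}}}\le p_t(x,y)\le c_3t^{-\frac{d_h}{d_w}}e^{-c_4(d(x,y)^{d_w}/t)^{\frac1{d_w-1}}}.
\end{equation}
We then call $K$ a fractional space. The gasket and the carpet are examples \cite{BP,BB99}. One always has $\kappa_*>0$, by the H\"older continuity of caloric functions \cite{BGK}. If $d_w>d_h$, then $\mathrm{wBE}(d_w-d_h)$ holds \cite{Bar,ABCRST}. The letters $c,C$ denote positive constants that may vary.

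Write $p_t(x,y)=1+\sum_{j\ge1}e^{-\lambda_jt}\Phi_j(x)\Phi_j(y)$, where $0<\lambda_1\le\lambda_2\le\cdots$ and the $\Phi_j$ are orthonormal. Throughout, $H>0$ and $s=\frac{d_h+2H}{2d_w}$. The Riesz kernel $G_s(x,\cdot)=\sum_j\lambda_j^{-s}\Phi_j(x)\Phi_j$ belongs to $L^2$ for every $x$, because its squared norm is $\Gamma(2s)^{-1}\int_0^\infty t^{2s-1}(p_t(x,x)-1)\,dt$. For $x,y\in K$ put
\[
\nu_t=p_t(x,\cdot)-p_t(y,\cdot),\qquad \sigma_H(x,y)=\|G_s(x,\cdot)-G_s(y,\cdot)\|_2 .
\]
The spectral expansion gives
\begin{equation}\label{sigma}
\sigma_H(x,y)^2=\frac{4^s}{\Gamma(2s)}\int_0^\infty t^{2s-1}\|\nu_t\|_2^2\,dt,\qquad \|\nu_t\|_2\le Ct^{-s}\sigma_H(x,y).
\end{equation}
Condition \eqref{wBE} is a bound on $\|\nu_t\|_1$. Since $\|P_t\|_{L^1\to L^2}\le Ct^{-d_h/(2d_w)}$, it implies
\begin{equation}\label{L2}
\|\nu_t\|_2\le Ct^{-\frac{d_h}{2d_w}}\Big(\frac{d(x,y)}{t^{1/d_w}}\Big)^\kappa,\qquad 0<t\le1 .
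\end{equation}

\subsection{H\"older continuity of the Riesz kernels}

\begin{lemma}\label{lower}
Let $z_1,\dots,z_k$, with $k\in\{2,4\}$, have mutual distances at least $r$, and let $\epsilon_i=\pm1$ have sum zero. Then $\|\sum_i\epsilon_iG_s(z_i,\cdot)\|_2\ge cr^H$.
\end{lemma}

\begin{proof}
The squared norm equals $\Gamma(2s)^{-1}\int_0^\infty t^{2s-1}\sum_{i,j}\epsilon_i\epsilon_jp_t(z_i,z_j)\,dt$. The double sum is nonnegative. If $t\le\delta r^{d_w}$ with $\delta$ small, then by \eqref{HK} the diagonal terms dominate and the sum is at least $ct^{-d_h/d_w}$. Integrate over these $t$.
\end{proof}

\begin{lemma}\label{upper}
Assume \eqref{L2} and let $r=d(x,y)$. Then $\sigma_H(x,y)\le Cr^{\min(H,\kappa)}$ if $H\ne\kappa$, and $\sigma_H(x,y)\le Cr^\kappa\sqrt{1+|\ln r|}$ if $H=\kappa$.
\end{lemma}

\begin{proof}
We have $\|\nu_t\|_2\le Ct^{-d_h/(2d_w)}$ for $t\le1$, and $\|\nu_t\|_2\le e^{-\lambda_1(t-1)}\|\nu_1\|_2$ for $t\ge1$. So \eqref{sigma} gives
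\[
\sigma_H(x,y)^2\le C\int_0^1t^{\frac{2H}{d_w}-1}\min\big(1,r^{2\kappa}t^{-\frac{2\kappa}{d_w}}\big)\,dt+Cr^{2\kappa}.\qedhere
\]
\end{proof}

The converse holds with a gain. The mechanism is that of Datko's theorem \cite{Dat}: uniform square summability of orbits forces geometric decay.

\begin{theorem}\label{iff}
The bound $\sigma_H(x,y)\le Cd(x,y)^H$ holds on $K\times K$ if and only if $H<\kappa_*$.
\end{theorem}

\begin{proof}
Sufficiency is Lemma \ref{upper}. Assume the bound, and fix $x\ne y$ with $r=d(x,y)\le1$. Let $\Lambda\ge2$ be chosen below. Put $m=H+1$, $R_j=\Lambda^jr$ and $t_j=R_j^{d_w}$. All indices are restricted to those $j\ge0$ with $t_j\le1$. Define
\[
\phi_j(z)=\Big(1+\frac{d(x,z)}{R_j}\Big)^m,\qquad a_j=t_j^s\|\nu_{t_j}\|_2,\qquad b_j=R_j^H\int|\nu_{t_j}|\,\phi_j\,d\mu .
\]
By \eqref{HK}, $b_0\le Cr^H$.

We first show that
\begin{equation}\label{rec}
b_j\le Ca_j+\tfrac12b_{j-1}.
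\end{equation}
Let $B=B(x,\Lambda^mR_j)$. By Cauchy--Schwarz, $B$ contributes at most $C_\Lambda a_j$ to $b_j$. Outside $B$ we use $\nu_{t_j}=P_\tau\nu_{t_{j-1}}$, with $\tau=t_j-t_{j-1}$. The moments of $d(z,\cdot)/R_j$ under $p_\tau(z,\cdot)\,d\mu$ are bounded independently of $\Lambda$. Hence:
\begin{itemize}
\item if $d(x,z)\le R_j$, Markov's inequality gives $P_\tau(\phi_j1_{B^c})(z)\le C\Lambda^{-m}$;
\item if $d(x,z)>R_j$, then $P_\tau\phi_j(z)\le C\phi_j(z)\le C\Lambda^{-m}\phi_{j-1}(z)$.
\end{itemize}
Thus $B^c$ contributes at most $C\Lambda^{H-m}b_{j-1}$, with $C$ independent of $\Lambda$. We fix $\Lambda$ large and obtain \eqref{rec}.

Next, $\sum_it_i^{2s}e^{-\lambda t_i}\le C\lambda^{-2s}$ for $\lambda>0$, and $t_i-t_j\ge t_i/2$ for $i>j$. The spectral theorem therefore gives $\sum_{i>j}a_i^2\le C\|(-\Delta)^{-s}\nu_{t_j}\|_2^2$. As $\nu_{t_j}$ has mean zero, Minkowski's inequality and the hypothesis give
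\[
\|(-\Delta)^{-s}\nu_{t_j}\|_2\le\int|\nu_{t_j}(z)|\,\sigma_H(x,z)\,d\mu(z)\le Cb_j .
\]
Combining this with \eqref{rec}, we get $\sum_{i>j}b_i^2\le Cb_j^2$. So the tails $T_j=\sum_{i\ge j}b_i^2$ satisfy $T_{j+1}\le\frac C{C+1}T_j$ and $T_0\le Cr^{2H}$. For some $\varepsilon>0$ independent of $x,y$ it follows that
\[
\|\nu_{t_j}\|_1\le R_j^{-H}b_j\le C(r/R_j)^{H+\varepsilon}.
\]
Since $\|\nu_t\|_1$ is nonincreasing in $t$ and at most $2$, this is $\mathrm{wBE}(H+\varepsilon)$.
\end{proof}

\section{Fractional Brownian fields and their moduli of continuity}

\subsection{Reminders on Gaussian fields}

As in \cite{BL}, let
\[
X(x)=X_H(x)=\int_KG_s(x,z)\,W(dz)=\sum_j\lambda_j^{-s}W(\Phi_j)\Phi_j(x).
\]
The increment $X(x)-X(y)$ has standard deviation $\sigma_H(x,y)$. A continuous version of $X$ has Fourier coefficients $\lambda_j^{-s}W(\Phi_j)$. It thus satisfies $\int X\,(-\Delta)^sf\,d\mu=W(f)$ for every mean-zero $f$ in the domain of $(-\Delta)^s$.

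We use three classical tools \cite{AT,LT}. Suppose that, for small $r$, $\sigma_H(x,y)\le\psi(r)$ whenever $d(x,y)\le r$, where $\psi(r)=Cr^\beta|\ln r|^\gamma$ with $\beta>0$ and $\gamma\ge0$. The covering numbers of $(K,\sigma_H)$ then grow polynomially. By Dudley's entropy bound, $X$ has a continuous version, and
\begin{equation}\label{dudley}
\EE\,\omega(r)\le C\psi(r)\sqrt{|\ln r|}.
\end{equation}
Gaussian concentration gives $\mathbb P(|\omega(r)-\EE\,\omega(r)|>a\psi(r))\le2e^{-a^2/2}$. By Borel--Cantelli, almost surely,
\begin{equation}\label{conc}
\omega(2^{-n})=\EE\,\omega(2^{-n})+o\big(\psi(2^{-n})\sqrt n\big).
\end{equation}
Finally, Sudakov's inequality states that $\EE\max_{i\le N}Z_i\ge ca\sqrt{\ln N}$ for a centered Gaussian vector with $\Var(Z_i-Z_j)\ge a^2$ for all $i\ne j$.

\subsection{Regularity on a fractional space}

\begin{proof}[Proof of Theorem \ref{main}]
H\"older continuity follows from Lemma \ref{upper}, \eqref{dudley} and \eqref{conc}. The statement on variances is Lemma \ref{lower} together with Theorem \ref{iff}.

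Let $H<\kappa_*$ and let $r$ be small. Choose at least $cr^{-d_h}$ points $x_i$ with mutual distances at least $3r$. By connectedness, choose $y_i$ with $d(x_i,y_i)=r$. Lemma \ref{lower} and Sudakov's inequality, applied to $Z_i=X(x_i)-X(y_i)$, give $\EE\,\omega(r)\ge cr^H\sqrt{|\ln r|}$. We conclude with \eqref{dudley} and \eqref{conc} for $\psi(r)=Cr^H$, and the monotonicity of $\omega$.
\end{proof}

Above an admissible exponent there is no logarithmic correction.

\begin{proposition}\label{nolog}
If $\mathrm{wBE}(\kappa)$ holds and $H>\kappa$, then $X_H$ is almost surely H\"older continuous of order $\kappa$.
\end{proposition}

\begin{proof}
Choose $\beta$ with $\kappa<\beta d_w<H$. The field $Y=X_{H-\beta d_w}$ is continuous and has mean zero on $K$. Comparing Fourier coefficients, $X_H=\Gamma(\beta)^{-1}\int_0^\infty t^{\beta-1}P_tY\,dt$. Therefore
\[
|X_H(x)-X_H(y)|\le C\|Y\|_\infty\,d(x,y)^\kappa\Big(\int_0^1t^{\beta-1-\frac{\kappa}{d_w}}dt+\int_1^\infty t^{\beta-1}e^{-\lambda_1t}dt\Big).\qedhere
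\]
\end{proof}

\subsection{The Sierpi\'nski gasket}

Here $K=\bigcup_{i=1}^3F_i(K)$, $2^{d_h}=3$ and $2^{d_w}=5$. A cell of level $n$ is a set $F_v(K)$ with $v\in\{1,2,3\}^n$. The vertices and sides of these cells form a graph with vertex set $V_n$ and energy $\E_n(f)=(5/3)^n\sum_{\text{edges }xy}(f(x)-f(y))^2$. If $\chi$ is harmonic inside every cell of level $n$, then $\E(f,\chi)=\E_n(f,\chi)$ for all $f\in\F$ \cite{Kig}.

\begin{proof}[Proof of Theorem \ref{gasket}]
Since $\mathrm{wBE}(d_w-d_h)$ holds, the first case follows from Theorem \ref{main}. The upper bound in the second case follows from Lemma \ref{upper}, \eqref{dudley} and \eqref{conc}. In the third case it is Proposition \ref{nolog}. Two lower bounds remain.

Let $A$ be a cell of level $k<n$. Let $\chi_{A,n}$ equal $1_A$ on $V_n$ and be harmonic inside the cells of level $n$. It takes values in $[0,1]$, and it differs from $1_A$ only on the cells of level $n$ that touch $A$ from outside. There are at most three of these. So the variable $Z_{A,n}=\E_n(X,\chi_{A,n})$ satisfies
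\begin{equation}\label{Z}
|Z_{A,n}|\le6\Big(\frac53\Big)^n\omega(2^{-n}),\qquad Z_{A,n}=\sum_j\lambda_j^{1-s}\langle\chi_{A,n},\Phi_j\rangle W(\Phi_j).
\end{equation}
Put $\vartheta=2-2s$ and $\mathcal Q(f)=\sum_j\lambda_j^\vartheta\langle f,\Phi_j\rangle^2$.

\smallskip
\noindent\textbf{The case $H=d_w-d_h$.} Now $5^\vartheta=3$. In particular $0<\vartheta<1$, and
\[
\mathcal Q(f)=c\int_0^\infty t^{-\vartheta-1}\iint p_t(x,y)(f(x)-f(y))^2\,d\mu(x)\,d\mu(y)\,dt .
\]
Take $k=\lfloor n/2\rfloor$ and the $3^{k-2}$ cells $A=F_vF_1F_2(K)$, $|v|=k-2$. The function $\chi_{A,n}$ is supported in $F_v(K)$. Let $A\ne A'$ be two of these cells and $f=\chi_{A,n}-\chi_{A',n}$.

Fix a vertex of $A$. For $k\le j<n$, two cells of level $j$ meet at this vertex. We have $f=1$ on one of them, and $f=0$ on at least two thirds of the other. By \eqref{HK}, the double integral above is at least $c3^{-j}$ for $5^{-j-1}\le t\le5^{-j}$. Each $j$ thus contributes at least $c$, and
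\[
\Var(Z_{A,n}-Z_{A',n})=\mathcal Q(f)\ge c(n-k).
\]
Sudakov's inequality and \eqref{Z} give $\EE\,\omega(2^{-n})\ge cn(3/5)^n$. The error term in \eqref{conc} is $o(n(3/5)^n)$, which settles this case.

\smallskip
\noindent\textbf{The case $H>d_w-d_h$.} Now $5^\vartheta<3$. Fix $A=F_1(K)$ and let $f_n=\chi_{A,n+1}-\chi_{A,n}$. Then $\|f_n\|_2^2\le C3^{-n}$ and $\E(f_n)\le C(5/3)^n$. If $\vartheta\le0$, we get $\mathcal Q(f_n)\le C3^{-n}$. If $\vartheta>0$, H\"older's inequality gives
\[
\mathcal Q(f_n)\le\|f_n\|_2^{2(1-\vartheta)}\E(f_n)^\vartheta\le C(5^\vartheta/3)^n .
\]
So $Z_{A,n}$ converges almost surely and in $L^2$ to a Gaussian variable. Its variance is at least $\sup_j\lambda_j^\vartheta\langle1_A,\Phi_j\rangle^2>0$, so it is almost surely nonzero. By \eqref{Z}, $\liminf_n(5/3)^n\omega(2^{-n})>0$.
\end{proof}

\section{The Sierpi\'nski carpet}

\subsection{The canonical Dirichlet form}

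Let now $K\subset[0,1]^2$ be the standard carpet, with coordinates $z=(z_1,z_2)$. Put $\alpha=d_w-d_h>0$ and $\rho=3^\alpha$. A \emph{cell} of level $n$ is one of the $8^n$ copies $Q=F_Q(K)$, where $F_Q(z)=3^{-n}z+\text{const}$. Its \emph{children} are the eight cells of level $n+1$ that it contains. A \emph{hole} of level $n$ is a removed open square of side $3^{-n}$. A continuous function $h$, locally in $\F$, is \emph{harmonic} in an open set $U$ if $\E(h,f)=0$ for all $f\in\F$ supported in $U$. We use the following known facts.

\begin{enumerate}
\item[(C1)] The form is invariant under the symmetries of the square. A continuous $f$ belongs to $\F$ if and only if $f\circ F_Q\in\F$ for all cells $Q$ of level $n$. In that case $\E(f)=\sum_Q\E_Q(f)$, where $\E_Q(f)=\rho^n\E(f\circ F_Q)$. See \cite{BBKT} and \cite[Section 2]{Kaj}.
\item[(C2)] $\F\subset C(K)$ and $|f(x)-f(y)|^2\le Cd(x,y)^\alpha\E(f)$ \cite{GHL}. In particular $(\osc_Qf)^2\le C\rho^{-n}\E_Q(f)$ for a cell of level $n$.
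\item[(C3)] There is $\delta>0$ such that a nonnegative harmonic function in $B(x,r)$ satisfies the Harnack inequality $\sup h\le C\inf h$ on $B(x,\delta r)$. This implies the strong maximum principle. For $r\le\frac14$, the exit time $\tau$ of the diffusion from $B(x,r)$ has mean at most $Cr^{d_w}$, and $\mathbb P_x(\tau\le t)\le C\exp(-c(r^{d_w}/t)^{1/(d_w-1)})$. The capacity of $\{x\}$ in $B(x,r)$ is at most $Cr^{-\alpha}$. See \cite{BB99,BBKT}.
\item[(C4)] The energy measure of $f\in\F$ gives mass $\E_Q(f)$ to a cell $Q$, and no mass to its sides. See \cite[Lemma 3.1]{CCQ}, which rests on \cite[Theorem 2.9]{Mur}.
\end{enumerate}
As for any Dirichlet form, $\E(fg)^{1/2}\le\|f\|_\infty\E(g)^{1/2}+\|g\|_\infty\E(f)^{1/2}$.

\subsection{H\"older continuity of harmonic functions}

We say that $\mathrm{HR}(\kappa)$ holds if, for every $R\le\frac14$ and every $h$ harmonic in $B(x,R)$,
\[
|h(x)-h(y)|\le C\big(d(x,y)/R\big)^\kappa\sup_{B(x,R)}|h|,\qquad y\in B(x,R).
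\]
Only exponents $\kappa\le1$ can occur, since $K$ is quasiconvex. The relation between such estimates and \eqref{wBE} is studied in \cite{GY}. We need the following form of it. For a cell $Q$, let $\Sigma_Q$ be the closed square with the same center and three times the side.

\begin{proposition}\label{HR}\leavevmode
\begin{enumerate}
\item If $\|\nu_t\|_2\le Ct^{-a}d(x,y)^\kappa$ for some $a>0$, all $x,y$ and all $t\le1$, then $\mathrm{HR}(\kappa')$ holds for every $\kappa'<\kappa$.
\item If $\mathrm{HR}(\kappa)$ holds, then $\kappa\le\kappa_*$.
\end{enumerate}
In particular, $\kappa_*$ is the supremum of the $\kappa$ for which $\mathrm{HR}(\kappa)$ holds.
\end{proposition}

\begin{proof}
(1) Fix a cell $Q$ of level $n$, and let $h$ be harmonic in $U=K\cap\operatorname{int}\Sigma_Q$ with $|h|\le1$. Let $x\in Q$, $d(x,y)\le3^{-n}/2$ and $f=h1_U$. Optional stopping and (C3) give $|P_tf-h|\le C_{Q,m}t^m$ at $x$ and at $y$, for every $m$. Hence
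\[
|h(x)-h(y)|\le Ct^{-a}d(x,y)^\kappa+2C_{Q,m}t^m .
\]
Taking $t=d(x,y)^{(\kappa-\kappa')/a}$ and $m$ large, we get $|h(x)-h(y)|\le C_Qd(x,y)^{\kappa'}$. Up to dilation and translation there are at most $2^8$ pairs $(Q,U)$, and these maps preserve harmonicity by (C1). So $|h(x)-h(y)|\le C(3^nd(x,y))^{\kappa'}$ with $C$ independent of $Q$. This gives $\mathrm{HR}(\kappa')$.

(2) Let $\|\varphi\|_2=1$, $t\le1$, $f=P_t\varphi$ and $R=t^{1/d_w}/4$. Then
\[
\|f\|_\infty+t\|\Delta f\|_\infty\le M:=Ct^{-\frac{d_h}{2d_w}}.
\]
Let $h_j$ be harmonic in $B_j=B(x,2^{-j}R)$ and equal to $f$ outside. By Dynkin's formula and (C3), $\|f-h_j\|_\infty\le C2^{-jd_w}M$. For $y\in B_J\setminus B_{J+1}$, write $f=h_0+\sum_{j=1}^J(h_j-h_{j-1})+(f-h_J)$ and apply $\mathrm{HR}(\kappa)$ in each $B_j$:
\[
|f(x)-f(y)|\le CM\sum_{j=0}^J2^{-jd_w}2^{(j-J)\kappa}\le CM2^{-J\kappa}.
\]
By duality, \eqref{L2} holds. Lemma \ref{upper} and Theorem \ref{iff} now show that every $H<\kappa$ satisfies $H<\kappa_*$.
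\end{proof}

The lower bound on $\kappa_*$ is a boundary Harnack iteration at a single point. It works because the carpet has no local cut points.

\begin{proposition}\label{gain}
$\mathrm{HR}(\alpha+\varepsilon)$ holds for some $\varepsilon>0$.
\end{proposition}

\begin{proof}
Let $h$ be bounded and harmonic in $B(x,R)$, with $h(x)=0$. Choose nested cells $Q_n\ni x$ of level $n\geq2$. Put $U_n=K\cap\operatorname{int}\Sigma_{Q_n}$ and $\Gamma_n=K\cap\partial\Sigma_{Q_n}$.

A point of $\partial\Sigma_{Q_n}\setminus K$ lies in a hole of level less than $n$ or outside the unit square. These open regions are $3^{1-n}$ apart in the maximum norm, so $\Sigma_{Q_n}$ meets at most one of them. It follows that $\Gamma_n$ is an arc or a closed curve. Its length is at most $12\cdot3^{-n}$, and it is at distance at least $3^{-n}$ from $x$ and from $\Gamma_{n-1}$.

Let $n_0\ge2$ be minimal such that $K\cap\Sigma_{Q_{n_0}}\subset B(x,R)$. Let $e$ minimize $\E$ subject to $e(x)=0$ and $e=1$ off $U_{n_0}$. Then $0\le e\le1$ and $\E(e)\le CR^{-\alpha}$. Moreover $\E(e,f)=-f(x)\E(e)$ for every $f$ vanishing off $U_{n_0}$. For $f=(e(y)-e)^+$ this gives $\E(f)=e(y)\E(e)$. Applying (C2) to $f$, we obtain
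\begin{equation}\label{e}
e(y)\le C\big(d(x,y)/R\big)^\alpha .
\end{equation}

By the maximum principle in $U_{n_0}\setminus\{x\}$, we have $|h|\le(\sup|h|)\,e$ on $U_{n_0}$. Suppose that $|h|\le Me$ on $U_n$. Since $h(x)=0$ and $\Gamma_{n+1}$ is connected, the maximum principle shows that $h$ vanishes at some $z\in\Gamma_{n+1}$. The functions $Me\pm h$ and $e$ are nonnegative and harmonic in $U_n\setminus\{x\}$. Harnack's inequality along $\Gamma_{n+1}$ gives
\[
Me\pm h\ge cMe(z)\ge c'Me\quad\text{on }\Gamma_{n+1}.
\]
Thus $|h|\le(1-c')Me$ on $\Gamma_{n+1}$, and hence on $U_{n+1}$. Induction and \eqref{e} finish the proof.
\end{proof}

\subsection{Currents in a strip}

Let $u$ minimize $\E$ among the functions equal to $0$ on the left side of $K$ and to $1$ on the right side. Multiplying $\E$ by a constant does not change $\kappa_*$, so we assume $\E(u)=1$. By uniqueness,
\[
u(z_1,1-z_2)=u(z),\qquad u(1-z_1,z_2)=1-u(z).
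\]
By the strong maximum principle, $u>0$ for $z_1>0$ and $u>\frac12$ for $z_1>\frac12$. The \emph{current} of $f$ through a cell $Q$ is
\[
\ell_Q(f)=\E_Q(f,u\circ F_Q^{-1}).
\]
The \emph{current below a hole} $O$ of level $k$ is $J_O(f)=\sum\ell_Q(f)$, where the sum runs over the cells of level $k$ lying vertically below $O$. It plays the role of the value on $O$ of the conjugate of $f$.

The strip $S_n=K\cap\{z_2\le3^{-n}\}$ is a row of $3^n$ cells of level $n$. Let $\E_{S_n}$ be the sum of their energies. Let $\F_n$ be the space of continuous functions on $S_n$ that have finite energy on each of these cells and are constant on each of the two vertical ends. For $f\in\F_n$, let $[f]$ be the right value minus the left value.

Define $u_n\in\F_n$ by $u_n=\rho^{-n}(j+u\circ F_Q^{-1})$ on the $j$-th cell $Q$ of $S_n$, for $0\le j<3^n$. Such concatenations are used in \cite{Kaj}. The third item below appears in \cite{CCQ}; we include a short proof.

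\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item If $f\ge0$ on the right side of $Q$ and $f\le0$ on its left side, then $\ell_Q(f)\ge0$. For any $f$, $\ell_Q(f)\le\rho^n\osc_Qf$, where $n$ is the level of $Q$.
\item $\E_{S_n}(u_n,f)=[f]$ for all $f\in\F_n$.
\item $\rho<3/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $Q=K$. For $\varepsilon>0$, the truncation of $u+\varepsilon f$ to $[0,1]$ competes with $u$. So $\E(u+\varepsilon f)\ge\E(u)$, and $\E(u,f)\ge0$. For the second claim, apply the first to $(\osc f)u+\min f-f$.

(2) The number $\E(u,fu)$ depends only on the trace $f(1,\cdot)$. Call it $\Lambda(f(1,\cdot))$, so that $\Lambda(1)=1$. By reflection, $\E(u,f(1-u))=-\Lambda(f(0,\cdot))$. Hence $\E(u,f)=\Lambda(f(1,\cdot))-\Lambda(f(0,\cdot))$, and the sum over the cells of $S_n$ telescopes.

(3) By (2), $1=\E_{S_1}(u_1,u)^2\le\frac3\rho\,\E_{S_1}(u)$. The top row of $K$ carries the same energy as $S_1$. The middle row carries positive energy, since $u$ is not constant on its left cell. Therefore $1>2\rho/3$.
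\end{proof}

If $v$ is defined on a cell $Q$, let $\delta_Qv$ be its value at the top right corner minus its value at the top left corner. The next lemma is where planarity enters.

\begin{lemma}\label{mono}
Let $n\ge0$ and let $O$ be a hole of $S_{n+1}$. Let $g\in\F_n$ be the function that vanishes on the left end and satisfies $\E_{S_n}(g,f)=J_O(f)$ for all $f\in\F_n$. Then:
\begin{enumerate}
\item $[g]=J_O(u_n)\in[0,\frac12]$;
\item $g$ is nondecreasing along the top side of $S_n$;
\item $\delta_Qg\le C\delta_{Q'}g$ for adjacent cells $Q,Q'$ of level $n$ in $S_n$, where $C$ does not depend on $n$ or $O$.
\end{enumerate}
Moreover, $u$ is nondecreasing along the top side of $K$.
\end{lemma}

\begin{proof}
The function $g$ exists by (C2) and the Riesz representation theorem. The identity $[g]=J_O(u_n)$ follows from Lemma \ref{basic}(2). Let $L$ be the line $z_2=3^{-n}/2$ and $\iota$ the reflection in $L$. Let $S^-$ and $S^+$ be the closed lower and upper halves of $S_n$. These halves, like the halves of any cell, are connected and locally path connected. The closure of $O$ lies strictly below $L$.

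\smallskip
\noindent\textbf{Step 1: A multivalued harmonic function.}
Put $\bar g=g+g\circ\iota$. For every $f\in\F_n$ with $f\circ\iota=f$,
\begin{equation}\label{even}
\E_{S_n}(\bar g,f)=2J_O(f).
\end{equation}
Let $\theta=u\circ F_Q^{-1}$ on the cells $Q$ that define $J_O$, and $\theta=0$ elsewhere. Modulo $1$, the function $\theta$ is continuous on $S^-$.

The convex hull of $S^-$, with $O$ removed, is a closed annulus. The function $\theta$ modulo $1$ extends continuously to it, by Tietze's theorem in the rectangle below $O$. Identify the universal cover of the annulus with $\mathbb R\times[0,1]$, so that $\mathbb R\times\{0\}$ covers the outer boundary clockwise. The preimage $\tilde S$ of $S^-$ is connected, because $S^-$ is connected and contains $\partial O$.

The function $\bar g-\theta$ modulo $1$ lifts to a continuous function $\Theta:\tilde S\to\mathbb R$. It increases by $1$ under one clockwise turn. In particular, $\Theta\to\pm\infty$ at the two ends of the cover.

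\smallskip
\noindent\textbf{Step 2: No component of $\{\Theta>t\}$ or $\{\Theta<t\}$ is bounded.}
Suppose that $U$ is a bounded component of $\{\Theta>t\}$. Choose $t<t'<\sup_U\Theta$ and put $\varphi=(\Theta-t')^+1_U$. This function is continuous, compactly supported and constant on each lift of an end.

Subdivide $S^-$ into cells, and half-cells along $L$, so small that $\Theta$ oscillates by less than $t'-t$ on each of their lifts. On each lift, $\varphi$ is either $0$ or $(\Theta-t')^+$. Sum $\varphi$ over the fibers of the cover and extend the result evenly across $L$. By (C1), this gives a function $f\in\F_n$. For this $f$, \eqref{even} reads
\[
0=\sum_{\tilde Q}c_{\tilde Q}\,\E_{\tilde Q}(\Theta,\varphi)=\sum_{\tilde Q}c_{\tilde Q}\,\E_{\tilde Q}(\varphi).
\]
Here $\tilde Q$ runs over the lifts. We take $c_{\tilde Q}=2$ for a full cell, and $c_{\tilde Q}=1$ for a half-cell, on which functions are extended evenly. So $\varphi$ is constant on $\tilde S$, hence zero, which is a contradiction. The same argument applies to $\{\Theta<t\}$.

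\smallskip
\noindent\textbf{Step 3: Monotonicity along $L$.}
Suppose that $a,b\in\tilde S\cap(\mathbb R\times\{0\})$, that $a$ precedes $b$, and that $\Theta(a)>t>\Theta(b)$. By Step 2, there are paths from $a$ arbitrarily far to the right inside $\{\Theta>t\}$, and from $b$ arbitrarily far to the left inside $\{\Theta<t\}$. The first set is bounded on the left and the second on the right. Two such paths must therefore cross, which is impossible.

Hence $\Theta$ is nondecreasing along the outer boundary. Along $L$ it equals $\bar g=2g$ up to a constant, and it increases there by $2[g]$. Over a whole turn it increases by $1$. So $g$ is nondecreasing along $L\cap S_n$, and (1) holds.

\smallskip
\noindent\textbf{Step 4: Monotonicity along the top side.}
Let $\Gamma$ be the union of $L\cap S_n$ and the two ends of $S^+$. By Step 3, $g$ is nondecreasing along $\Gamma$, from left to right. Also $g$ is harmonic in $S^+\setminus\Gamma$. (The map $\iota$ sends this set to an open subset of $K$, where (C3) applies.)

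Suppose that $a$ lies to the left of $b$ on the top side and that $g(a)>t>g(b)$. By the maximum principle, $a$ is joined in $S^+\cap\{g>t\}$ to a point $a'\in\Gamma$, and $b$ is joined in $S^+\cap\{g<t\}$ to a point $b'\in\Gamma$. Then $b'$ precedes $a'$ along $\Gamma$, so the two paths cross. This contradiction proves (2). The same argument applies to $u$ on $K$, with $\Gamma$ the union of the two vertical sides.

\smallskip
\noindent\textbf{Step 5: Comparison of increments.}
Extend $g$ to the infinite strip by $g(-z_1,z_2)=-g(z)$ and $g(z_1+2,z_2)=g(z)+2[g]$. The extension is nondecreasing along $L$. It is harmonic above $L$, because odd reflection preserves harmonicity by (C1). The function
\[
w(z)=g(z_1+3^{-n},z_2)-g(z)
\]
is thus periodic, harmonic above $L$ and nonnegative on $L$. By the maximum principle it is nonnegative above $L$. Its value at the top left corner of $Q$ is $\delta_Qg$. Harnack's inequality along the top side gives (3).
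\end{proof}

\subsection{Decay of the current near the boundary}

For $n\ge1$, let
\[
A_n=\sup\{J_O(u):O\text{ is a hole of }S_n\}.
\]
Since $u_0=u$, Lemma \ref{mono}(1) shows that $0\le J_O(u)\le\frac12$ for all these holes.

A \emph{bridge} of level $n$ is the lower middle child of a cell of level $n-1$ in $S_{n-1}$. There are $3^{n-1}$ of them. The top side of a bridge $B$ is the bottom side of a hole $O_B$, and $J_{O_B}=\ell_B$.

\begin{lemma}\label{average}
Let $n\ge1$ and $M\ge A_n$, and let $\mathcal B$ be a family of bridges of level $n$. If $v\in\F_n$ is nondecreasing along the top side of $S_n$, then
\[
0\le\E_{S_n}(u,v)\le M[v]-\sum_{B\in\mathcal B}\big(M-\ell_B(u)\big)\,\delta_Bv .
\]
\end{lemma}

\begin{proof}
We may assume that $v=0$ on the left end. Let $\varphi\in\F_n$ vanish on the ends and on the top side, except possibly along bottom sides of holes. Then $\varphi$ extends by zero to an element of $\F$, and therefore
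\begin{equation}\label{harm}
\E_{S_n}(u,\varphi)=0 .
\end{equation}
For a cell $P\subset S_n$, define $\theta_P\in\F_n$ as follows. It equals $u\circ F_{P'}^{-1}$ on each cell $P'$ of the same level in the same column as $P$. It equals $0$ to the left of that column and $1$ to the right.

Let $m\geq n$, and let $\mathcal T_m$ be the row of cells of level $m$ along the top side of $S_n$. For $Q\in\mathcal T_m$, let $Q^+$ be its upper middle child and $O(Q)$ its central hole. Put
\[
v_m=\sum_{Q\in\mathcal T_m}(\delta_Qv)\,\theta_{Q^+}.
\]
Then $v_m=v$ on the ends and at the top corners of every $Q\in\mathcal T_m$. By (C2),
\[
\rho^m(\delta_Qv)^2+\E_Q(v_m)+\rho^m\sup_Q|v-v_m|^2\le C\E_Q(v).
\]
Let $\chi$ be, on each $Q\in\mathcal T_m$, the rotated copy of $u$ that equals $0$ at the bottom and $1$ at the top. Let $\chi=0$ elsewhere. Then $\E_Q((v-v_m)\chi)\le C\E_Q(v)$, and \eqref{harm} applies to $(v-v_m)(1-\chi)$. Also $|\ell_{Q^+}(u)|^2\le\rho^{m+1}\E_Q(u)$. Consequently
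\begin{equation}\label{err}
|\E_{S_n}(u,v-v_m)|+\sum_{Q\in\mathcal T_m}\delta_Qv\,|\ell_{Q^+}(u)|\le C\,\E_{S_n}(v)^{1/2}\Big(\sum_{Q\in\mathcal T_m}\E_Q(u)\Big)^{1/2}.
\end{equation}
By (C4), the right side tends to $0$ as $m\to\infty$.

By definition, $\E_{S_n}(u,\theta_{Q^+})=J_{O(Q)}(u)+\ell_{Q^+}(u)$, and $0\le J_{O(Q)}(u)\le M$. If $Q\subset B\in\mathcal B$, then \eqref{harm} applied to $\theta_{Q^+}-\theta_B$ shows that $\E_{S_n}(u,\theta_{Q^+})=\ell_B(u)$. Multiply these relations by the weights $\delta_Qv\ge0$, whose sum is $[v]$. Summing over $Q$ and using \eqref{err} gives the lemma.
\end{proof}

\begin{proposition}\label{decay}
There is $\gamma<\frac12$ such that $A_n\le C\gamma^n$ for all $n\ge1$.
\end{proposition}

\begin{proof}
\textbf{Step 1: The rate $1/2$.} Let $n\ge1$, let $O$ be a hole of $S_{n+1}$, and let $g$ be as in Lemma \ref{mono}. Lemma \ref{average}, with $\mathcal B$ empty, gives
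\begin{equation}\label{half}
J_O(u)=\E_{S_n}(u,g)\le A_nJ_O(u_n)\le\tfrac12A_n .
\end{equation}
Hence $A_{n+1}\le A_n/2$.

\smallskip
\noindent\textbf{Step 2: A bridge with a deficit.} Let $Q$ be a cell of level $k\ge1$ in $S_k$. The function $\theta_Q$ is nondecreasing along the top side, by the last assertion of Lemma \ref{mono}. So $\ell_Q(u)=\E_{S_k}(u,\theta_Q)\ge0$ by Lemma \ref{average}. By Lemma \ref{basic}(2), these currents add up to $\rho^k\E_{S_k}(u,u_k)=\rho^k$.

Some bridge of level $k$ therefore carries a current of at most $\rho^k/3^{k-1}$. Since $\rho<3/2$, we can fix $k\ge2$ and a bridge $B_*$ of level $k$ such that
\[
\ell_{B_*}(u)\le\tfrac12\,2^{-k}.
\]

\smallskip
\noindent\textbf{Step 3: A strict gain.} Let $n\ge1$ and $M=2^{-k}A_n$. By Step 1, $M\ge A_{n+k}$. Let $\mathcal B$ consist of the bridges $B=F_Q(B_*)$, where $Q$ runs over the cells of level $n$ in $S_n$. Since $k\ge2$, each $O_B$ is a hole of $S_{n+1}$. So \eqref{half} gives
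\[
\ell_B(u)\le A_n\,\ell_B(u_n)=A_n\,\ell_{B_*}(u)\le M/2 .
\]
Now let $O$ be a hole of $S_{n+k+1}$, and let $g\in\F_{n+k}$ be the associated function. Among any $3^k$ consecutive cells of level $n+k$ in $S_{n+k}$, one belongs to $\mathcal B$. Lemma \ref{mono}(3) then gives $\sum_{B\in\mathcal B}\delta_Bg\ge c[g]$, with $c\in(0,1)$ independent of $n$ and $O$. By Lemma \ref{average},
\[
J_O(u)=\E_{S_{n+k}}(u,g)\le\Big(1-\frac c2\Big)M[g]\le\Big(1-\frac c2\Big)2^{-k-1}A_n .
\]
Thus $A_{n+k+1}\le(1-\frac c2)2^{-k-1}A_n$, and the proposition follows.
\end{proof}

\subsection{The upper bound on $\kappa_*$}

Label the cells that meet the line $z_1=\frac12$ by words $w$ in $\{0,1\}$. We take $Q_\emptyset=K$, and let $Q_{w0}$ and $Q_{w1}$ be the lower and upper middle children of $Q_w$. Write $\ell_w=\ell_{Q_w}(u)$.

The top and bottom sides of $Q_w$ lie on holes or on the boundary of the unit square. So, as in \eqref{harm}, $\E_{Q_w}(u,\varphi)=0$ whenever $\varphi$ vanishes on the two vertical sides of $Q_w$. Take for $\varphi$ the difference between $u\circ F_{Q_w}^{-1}$ and the function $\theta$ of the middle column of $Q_w$. This gives
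\begin{equation}\label{add}
\ell_\emptyset=1,\qquad \ell_w=\ell_{w0}+\ell_{w1}.
\end{equation}
Moreover $\ell_w\ge0$, by Lemma \ref{basic}(1) applied to $u-\frac12$.

\begin{lemma}\label{submult}
There is $C_0$ such that $\ell_{ww'}\le C_0\,\ell_w\ell_{w'}$ for all words $w$ and $w'\ne\emptyset$.
\end{lemma}

\begin{proof}
The function $f=\rho^{|w|}(u-\frac12)\circ F_{Q_w}$ satisfies $\ell_{Q_{w'}}(f)=\ell_{ww'}$. It is harmonic for $0<z_1<1$, odd about $z_1=\frac12$, and positive for $z_1>\frac12$.

Let $b=f(\frac23,0)$. By Harnack's inequality on the segment $\{\frac23\}\times[0,1]\subset K$,
\[
C^{-1}b\,(u-\tfrac12)\le f\le Cb\,(u-\tfrac12)
\]
on that segment, with $C$ independent of $w$. By the maximum principle, these inequalities hold for $\frac12\le z_1\le\frac23$. By oddness they are reversed for $\frac13\le z_1\le\frac12$. Lemma \ref{basic}(1) now gives
\[
C^{-1}b\,\ell_{w'}\le\ell_{ww'}\le Cb\,\ell_{w'}.
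\]
Summing the left inequality over $w'\in\{0,1\}$ gives $b\le C\ell_w$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carpet}]
Propositions \ref{HR} and \ref{gain} give $\kappa_*>\alpha$.

The cell $Q_{0^m}$ is a bridge whose hole lies in $S_{m-1}$, so $\ell_{0^m}\le A_{m-1}$. By Proposition \ref{decay} we can fix $m$ such that $C_0\ell_{0^m}\le2^{-m-1}$. Lemma \ref{submult} then gives $\ell_{w0^m}\le2^{-m-1}\ell_w$ for every word $w$. By \eqref{add}, one of the other $2^m-1$ words $w'$ of length $m$ satisfies
\[
\ell_{ww'}\ge\frac{1-2^{-m-1}}{2^m-1}\,\ell_w=(1+\eta)2^{-m}\ell_w,\qquad \eta=\frac1{2(2^m-1)} .
\]
Iterating, we obtain nested cells $Q_{w_j}$ of level $mj$ with $\ell_{w_j}\ge(1+\eta)^j2^{-mj}$. By Lemma \ref{basic}(1),
\[
\osc_{Q_{w_j}}u\ge(1+\eta)^j(2\rho)^{-mj}.
\]
These cells shrink to a point of the line $z_1=\frac12$, and $u$ is harmonic in the ball of radius $\frac14$ around that point. So $\mathrm{HR}(\kappa)$ forces $3^{-\kappa m}\ge(1+\eta)(2\rho)^{-m}$. By Proposition \ref{HR},
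\[
\kappa_*\le\alpha+\frac{\ln2}{\ln3}-\frac{\ln(1+\eta)}{m\ln3}.
\]
This proves \eqref{strict}.

By Theorem \ref{main}, $X$ is H\"older continuous of every order less than $\min(H,\kappa_*)$. Conversely, suppose that $X$ is H\"older continuous of order $\beta$ with positive probability. Then there are $M$ and $p>0$ such that, for all $x\neq y$,
\[
p\le\mathbb P\big(|X(x)-X(y)|\le Md(x,y)^\beta\big)\le\frac{Md(x,y)^\beta}{\sigma_H(x,y)} .
\]
Thus $\sigma_H\le Cd^\beta$, and Lemma \ref{lower} gives $\beta\le H$. By \eqref{sigma} we also have $\|\nu_t\|_2\le Ct^{-s}d(x,y)^\beta$, so Proposition \ref{HR} gives $\beta\le\kappa_*$.
\end{proof}

\begin{remark}
The conjectures in \cite{ABCRST} are stated for the unbounded carpet, which has the same exponent $\kappa_*$. Indeed, by self-similarity, $\mathrm{HR}(\kappa)$ holds on one space if and only if it holds on the other. Both parts of the proof of Proposition \ref{HR} apply to the unbounded carpet with the $L^\infty$ norm in place of the $L^2$ norm, using the standard bound $\|\Delta P_t\|_{L^\infty\to L^\infty}\le C/t$.
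\end{remark}

\end{document}
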